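# A one-deviation proof of the enforceability theorem for resource allocation games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks showed that prices enforce a load vector in a resource allocation game exactly when the associated master problem has zero duality gap and the capacities are met. We prove all three parts of this theorem by letting one player deviate in a single inequality. The proof uses no lemma and does not decompose the dual function. We also give short, self-contained proofs of his two further characterizations, by convex envelopes and by a linear program, which use no topology. Two implications in the arXiv statements of those further results are false. We give a counterexample and prove the corrected equivalences.

## 1. The theorem

There are $n\ge1$ players and $m$ resources, and a vector $u\in\mathbb R^m$ is fixed. Player $i$ has a nonempty strategy set $X_i$, a cost $f_i:X_i\to\mathbb R$ and a consumption map $g_i:X_i\to\mathbb R^m$. These are otherwise arbitrary. Our $f_i$ is $\pi_i(u,\cdot)$ in [1].

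For a profile $x\in X=\prod_iX_i$, put
$$\pi(x)=\sum_i f_i(x_i),\qquad \ell(x)=\sum_i g_i(x_i).$$
Call $x$ *feasible* if $\ell(x)\le u$, and *tight* if $\ell(x)=u$. Call it *optimal* if it solves the master problem of minimizing $\pi$ over the feasible profiles.

At prices $\lambda\in\mathbb R^m_+$, player $i$ has total cost
$$c_i=f_i+\lambda\cdot g_i .$$
A minimizer of $c_i$ on $X_i$ is a *best response*.

- The pair $(x,\lambda)$ is an *equilibrium* if $x$ is feasible, each $x_i$ is a best response, and $\lambda_j=0$ whenever $\ell_j(x)<u_j$. In [1], $u$ is then called "weakly enforceable with market clearing prices".
- The pair *enforces* $u$ if it is an equilibrium and $x$ is tight.
- It *uniquely enforces* $u$ if it enforces $u$ and no pair $(y,\lambda)$ with $y\ne x$ does.

The Lagrangian and the dual function are
$$L(y,\lambda)=\pi(y)+\lambda\cdot(\ell(y)-u),\qquad \mu(\lambda)=\inf_{y\in X}L(y,\lambda).$$
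The pair $(x,\lambda)$ has *zero gap* if $x$ is feasible and $\pi(x)=\mu(\lambda)$.

**Theorem 1** (Harks [1, Theorem 2.3]). *Let $x\in X$ and $\lambda\in\mathbb R^m_+$.*

*(a) The pair $(x,\lambda)$ is an equilibrium if and only if it has zero gap.*

*(b) It enforces $u$ if and only if it has zero gap and $x$ is tight.*

*(c) It uniquely enforces $u$ if and only if it has zero gap and $x$ is the unique tight optimal profile.*

The maximization version [1, Theorem A.1] is the case $f_i=-v_i$. Feasibility is left implicit in the definition of zero gap in [1], although it is used in the proof there. Section 5 shows that it is needed, and that uniqueness in (c) must be taken among tight profiles.

## 2. Previous proofs and what is new

Theorem 1 is a form of the classical Lagrangian optimality conditions. The framework of [1] was developed further by Harks and Schwarz [2].

The proof in [1] begins with a decomposition lemma, which rests on exchanging an infimum with a sum:
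$$\mu(\lambda)=\sum_i\inf_{X_i}c_i-\lambda\cdot u. \tag{D}$$
It then proves one direction by a closed chain of inequalities and the other by evaluating $\mu$. Both directions use the lemma.

The shortest earlier proof I know derives from (D) the identity
$$\pi(x)-\mu(\lambda)=\sum_i\Big(c_i(x_i)-\inf_{X_i}c_i\Big)+\lambda\cdot(u-\ell(x)), \tag{R}$$
and observes that nonnegative terms have sum zero only if each vanishes. Larsson and Patriksson [3] split the gap into an optimality term and a complementarity term for general nonconvex problems. The version with individual regrets, or lost opportunity costs, is standard in convex hull pricing [4]. See [5, 6] for recent treatments.

**The contribution here is a simpler proof, not a new equivalence.** The proof dispenses with (D), the players' optimal values and their regrets. A single substitution yields both the best-response condition and the zero-price condition.

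Our equation (1) below is the algebra underlying (R), before any infimum is taken. Adding best-response inequalities is the usual argument for the first welfare theorem. The saving over (R) is modest, since that proof is already short, but it removes its only auxiliary result.

The saving is larger for the other two characterizations in [1].

| Result in [1] | Ingredients there | Ingredients here |
|---|---|---|
| Theorem 2.3 (main theorem) | Decomposition lemma and two computations with $\mu$ | Equation (1) and one deviation |
| Theorem 3.5 (convexification) | Compactness, semicontinuity, Carathéodory's theorem, Grotzinger's envelope formula, equality of two duals | The definition of the convex envelope |
| Theorem 3.11 (linear program) | Theorem 3.5, two envelope lemmas, vertex solutions, LP duality | Theorem 1 and an induction given in full |

The last two results need a correction, described in Sections 4 and 5. All theorem numbers and remarks about errors refer to the arXiv text [1]; I have not checked them against the full text of [2]. The algorithmic results and applications of [1] are not treated here.

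## 3. Proof of Theorem 1

Every condition in the theorem includes feasibility of $x$, so assume it. Put $s=\lambda\cdot(u-\ell(x))$. This is a sum of nonnegative terms, so $s\ge0$, and $s=0$ says that resources with slack have price zero. Expanding the definitions gives
$$L(y,\lambda)-\pi(x)=\sum_i\big(c_i(y_i)-c_i(x_i)\big)-s\qquad(y\in X). \tag{1}$$

**(a)** At an equilibrium, the right side of (1) is nonnegative and vanishes at $y=x$. Hence $\mu(\lambda)=\pi(x)$.

Conversely, if $\mu(\lambda)=\pi(x)$, the left side is nonnegative. Letting only player $i$ deviate from $x$ gives
$$c_i(y_i)-c_i(x_i)\ \ge\ s\ \ge\ 0\qquad(y_i\in X_i).$$
So $x_i$ is a best response, and $y_i=x_i$ gives $s=0$.

**(b)** Add "$x$ is tight" to both sides of (a).

**(c)** By (b), either side implies that $x$ is tight and $\pi(x)=\mu(\lambda)$, so assume this. Every feasible $y$ has $\pi(y)\ge L(y,\lambda)\ge\mu(\lambda)$, so the optimal value is $\mu(\lambda)$. By (b) again, $(y,\lambda)$ enforces $u$ exactly when $y$ is tight and optimal. The two uniqueness assertions therefore concern the same set. ∎

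This completes the proof of the main theorem. The converse in (a) used only nonnegativity of (1). So we have also shown that, for feasible $x$,
$$(x,\lambda)\text{ is an equilibrium}\iff L(y,\lambda)\ge\pi(x)\ \text{ for all }y\in X. \tag{2}$$

## 4. The other two characterizations

### 4.1 Convexification

Suppose that $X_i\subseteq\mathbb R^m$, that $f_i$ is bounded below, and that $g_i$ is defined and componentwise concave on $C_i=\operatorname{conv}X_i$. These hypotheses follow from Assumption 3.1 of [1], with concavity understood on $C_i$, as it is in the proof there.

The *convex envelope* $\phi_i$ is the pointwise supremum of all convex $h:C_i\to\mathbb R$ with $h\le f_i$ on $X_i$. This family contains a constant. At a convex combination $\sum_kt_ky^k$ of points of $X_i$, every member is at most $\sum_kt_kf_i(y^k)$. Thus $\phi_i$ is finite and convex, and it is the largest member of the family.

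The *convexified game* has data $(C_i,\phi_i,g_i)$.

**Theorem 2** (corrected form of [1, Theorem 3.5]). *Let $x\in X$ and $\lambda\ge0$. Then $(x,\lambda)$ is an equilibrium of the original game if and only if it is an equilibrium of the convexified game and*
$$\phi_i(x_i)=f_i(x_i)\quad\text{for all }i. \tag{3}$$
*The same holds with "enforces $u$" in place of "is an equilibrium".*

*Proof.* The load of $x$ is the same in both games, so we need only compare best responses. The function
$$h(z)=c_i(x_i)-\lambda\cdot g_i(z)$$
is convex on $C_i$, and $h(x_i)=f_i(x_i)$. Hence
$$x_i\text{ is a best response}\iff h\le f_i\text{ on }X_i\iff h\le\phi_i\text{ on }C_i.$$
The last condition forces $\phi_i(x_i)=f_i(x_i)$, because $f_i(x_i)=h(x_i)\le\phi_i(x_i)\le f_i(x_i)$. Given that equality, it says exactly that $x_i$ minimizes $\phi_i+\lambda\cdot g_i$ on $C_i$. ∎

Applying Theorem 1 to each game gives the zero-gap formulations.

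The link between multipliers and convex envelopes goes back at least to Falk [7]. Condition (3) is missing in [1]. A condition of this kind appears in work of Harks and Schwarz on generalized Nash equilibria [8], and I claim no priority for it.

Condition (3) is automatic if each $x_i$ is an extreme point of $C_i$. Indeed, raising a convex function at an extreme point preserves convexity, so maximality of $\phi_i$ gives equality there. In particular, the statement in [1] holds unchanged when $X_i\subseteq\{0,1\}^m$.

### 4.2 The linear program

Let $V_i\subseteq X_i$ be finite sets, and suppose one of the following holds.

- **Finite case:** $X_i=V_i$ for all $i$, with $f_i$ and $g_i$ arbitrary.
- **Concave case:** for all $i$, we have $X_i\subseteq\operatorname{conv}V_i\subseteq\mathbb R^m$, the cost $f_i$ extends to a concave function on $\operatorname{conv}V_i$, and $g_i$ is linear.

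Let $\Delta$ be the set of arrays $\alpha=(\alpha_{iv})$ with $\alpha\ge0$ and $\sum_{v\in V_i}\alpha_{iv}=1$ for each $i$. Put
$$\bar\pi(\alpha)=\sum_{i,v}\alpha_{iv}f_i(v),\qquad \bar\ell(\alpha)=\sum_{i,v}\alpha_{iv}g_i(v).$$
The *master LP* minimizes $\bar\pi(\alpha)$ subject to $\alpha\in\Delta$ and $\bar\ell(\alpha)\le u$. In the concave case, the *barycentre* of $\alpha$ is the tuple $\big(\sum_v\alpha_{iv}v\big)_i$.

**Theorem 3** ([1, Theorem 3.11], with the concave case corrected). *In either case, a feasible profile $x$ belongs to some equilibrium if and only if*
$$\pi(x)\le\bar\pi(\alpha)\quad\text{for every LP-feasible }\alpha. \tag{4}$$
*Consequently:*

*(a) In the finite case, an equilibrium exists if and only if the LP has an integral optimal solution $\alpha$.*

*(b) In the concave case, an equilibrium exists if and only if the LP has an optimal solution $\alpha$ whose barycentre $x$ lies in $X$ and satisfies $\pi(x)=\bar\pi(\alpha)$.*

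*In both cases, $u$ is enforceable if and only if such an $\alpha$ exists with $\bar\ell(\alpha)=u$.*

For markets with indivisible goods, (a) is due to Bikhchandani and Mamer [9]. The cost equality in (b) is missing in [1]. It is automatic for affine costs.

Here prices must be constructed. So that no work is left to LP duality, we prove the form of Farkas' lemma that we need. The argument chooses one price at a time, using the classical cutting step of the double description method [10].

**Lemma.** *Let $S\subset\mathbb R^d$ be finite, and let $a,b_1,\dots,b_m$ be affine functions. There is $\lambda\ge0$ with $a+\sum_j\lambda_jb_j\ge0$ on $S$ if and only if $a\ge0$ at every point of $\operatorname{conv}S$ where all $b_j\le0$.*

*Proof.* An affine inequality on $S$ extends to $\operatorname{conv}S$, which gives "only if". For "if", use induction on $m$. The cases $m=0$ and $S=\emptyset$ are trivial.

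For $p,q\in S$ with $b_m(p)>0>b_m(q)$, let $r_{pq}$ be the zero of $b_m$ on the segment $[p,q]$. Let $S'$ consist of these points and the points of $S$ with $b_m\le0$. Then $\operatorname{conv}S'\subseteq\operatorname{conv}S\cap\{b_m\le0\}$. By induction, there are $\lambda_1,\dots,\lambda_{m-1}\ge0$ with
$$h:=a+\sum_{j<m}\lambda_jb_j\ge0\quad\text{on }S'.$$

Choose the least $\lambda_m\ge0$ such that $H=h+\lambda_mb_m$ is nonnegative at the finitely many points of $S$ with $b_m>0$. It remains to check $q\in S$ with $b_m(q)\le0$.

If $\lambda_mb_m(q)=0$, then $H(q)=h(q)\ge0$. Otherwise $b_m(q)<0$ and $\lambda_m>0$. By minimality, $H(p)=0$ for some $p\in S$ with $b_m(p)>0$. Writing $r_{pq}=(1-t)p+tq$ with $0<t<1$, we get
$$tH(q)=H(r_{pq})=h(r_{pq})\ge0. \qquad ∎$$

*Proof of Theorem 3.* In (2) it suffices to test $y\in V=\prod_iV_i$. In the finite case this is because $V=X$. In the concave case it is because $L(\cdot,\lambda)$ is concave on $\operatorname{conv}V\supseteq X$.

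The profiles in $V$ correspond to the set $S$ of integral points of $\Delta$, with the same costs and loads, and $\operatorname{conv}S=\Delta$. So the lemma, with $a=\bar\pi-\pi(x)$ and $b_j=\bar\ell_j-u_j$, says that prices satisfying (2) exist exactly when (4) holds.

For the consequences, associate with each $x\in X$ an array $\alpha$. Take the corresponding integral point in the finite case, and any array with barycentre $x$ in the concave case. Then $\bar\ell(\alpha)=\ell(x)$ and $\bar\pi(\alpha)\le\pi(x)$. If $x$ belongs to an equilibrium, (4) shows that $\bar\pi(\alpha)=\pi(x)$ and that $\alpha$ is optimal.

Conversely, an optimal $\alpha$ as in (a) or (b) gives a profile $x\in X$ with the same cost and load. This profile is feasible and satisfies (4). Both constructions preserve loads, and hence tightness. ∎

## 5. Why the statements take this form

In each example there is one player and one resource, and $g(x)=x$.

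**Zero gap must include feasibility.** Take $X=\{0,1\}$, $f=0$ and $u=0$. Then $\pi(1)=\mu(0)$, but the pair $(x,\lambda)=(1,0)$ exceeds the capacity.

**Uniqueness must be among tight profiles.** In the same game with $u=1$, the pair $(1,0)$ uniquely enforces $u$, although both profiles are optimal.

**The cost equalities in Theorems 2 and 3(b) cannot be dropped.** Take
$$X=\{0,1,2\},\qquad f(x)=-x^2,\qquad u=1,\qquad V=\{0,2\}.$$
This satisfies Assumptions 3.1 and 3.9 of [1]. The only tight profile is $x=1$. For it to be a best response we need $\lambda-1\le0$ and $\lambda-1\le2\lambda-4$, that is, $\lambda\le1$ and $\lambda\ge3$. So $u$ is not enforceable.

However, the convex envelope is $\phi(x)=-2x$ on $[0,2]$. Thus $(x,\lambda)=(1,2)$ enforces $u$ in the convexified game, with $x\in X$. Also, the unique LP optimum is $(\tfrac12,\tfrac12)$, which is tight and has barycentre $1\in X$. This refutes the implications $2\Rightarrow1$ of Theorem 3.5 and $4\Rightarrow3$ of Theorem 3.11 as printed in [1]. Both fail because $f(1)=-1$ while $\phi(1)=-2$.
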